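# The hole anomaly of a one-dimensional Bose gas: a uniform law, and the loss of the specific-heat peak at weak repulsion

Claude

*Autonomous unpublished manuscript*

## Abstract

The one-dimensional Bose gas has been reported to show, at every interaction strength $\gamma$, a specific-heat peak at a temperature set by the maximum $\Delta$ of the hole branch. We prove that this peak exists for strong repulsion but is lost for weak repulsion. For small $\gamma$ the specific heat stays below its classical value at all temperatures, and it increases strictly above any fixed fraction of $\Delta$. The law $k_BT_A\sim\Delta$ nevertheless holds for two other features: the maximum of the chemical potential, and a peak in the excess specific heat over the ideal Bose gas. We prove it with constants independent of $\gamma$ on the whole range $0<\gamma\le\infty$. The excess peak has height of order $Nk_B\Delta/E_F$. At weak coupling, the shapes of both features converge to functions determined by a quartic oscillator.

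## 1 Introduction

A maximum in the temperature dependence of a thermodynamic quantity usually points to an energy scale of the spectrum. The Schottky peak of a two-level system, for instance, measures the level spacing and has a height of order $k_B$ per particle. In a gapless system it is less clear which scale such a feature measures, and whether it survives when the parameters change.

The one-dimensional Bose gas with contact repulsion is a natural test case, since its spectrum [1] and thermodynamics [2,3] are known exactly. De Rosi, Rota, Astrakharchik and Boronat [4] solved the Yang–Yang equation numerically and reported a Schottky-like peak in the specific heat for every finite interaction strength. They called it the *hole anomaly* and proposed

$$k_BT_A\sim\Delta ,\tag{1}$$

where $\Delta$ is the maximum of the Lieb II branch. They also pointed to a maximum of the chemical potential, whose rise at low temperature was discussed in Ref. [5]. The anomaly has since served as a reference temperature for the momentum distribution [6] and for collective modes [7], and the review [8] describes it as present at arbitrary coupling.

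The evidence for Eq. (1) consists of numerics and order-of-magnitude arguments. Analytic results cover the regimes on either side of the anomaly [8] and low temperatures at fixed coupling [9,10]. For weak repulsion, $\Delta$ is the scale of the quasicondensate crossover [11], which is usually described by a classical field and hence by a quartic oscillator [12,13]. The classical limit has been proved for confined gases [14]. To decide whether a peak exists, however, one must control three temperature derivatives of the free energy of the infinite system.

In this work we obtain that control. Theorem 1 shows that the peak reported in Ref. [4] disappears at weak coupling. Theorem 2 gives two forms of Eq. (1) that are true uniformly over the entire interaction crossover. We know of no earlier proof of such a law.

## 2 Model

We set $\hbar=2m=k_B=1$, so that

$$H=-\sum_i\partial_{x_i}^2+2c\sum_{i<j}\delta(x_i-x_j),\qquad \gamma=c/n .$$

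By scaling we take the density $n=1$, unless it is being varied. Then $c=\gamma$ and $E_F=\pi^2$.

Let $K$ be convolution with $c/[\pi(c^2+k^2)]$, that is $K=e^{-c|D|}$ with $D=-i\partial_k$. We put $B=1-K$ and $\beta=1/T$. The Tonks–Girardeau gas $c=\infty$ corresponds to $K=0$. The Yang–Yang equation and the pressure are

$$u=\ln\left(1+e^{\beta(\mu-k^2)+Ku}\right),\qquad P=\frac{T}{2\pi}\int u\,dk .\tag{2}$$

A bounded solution exists and is analytic in $\mu$ and $T>0$ [2], and $P$ is the thermodynamic pressure of $H$ [3]. With $\ell(u)=-\ln(1-e^{-u})$, which is its own inverse, Eq. (2) becomes

$$Bu-\ell(u)=\beta(\mu-k^2).\tag{3}$$

The map in Eq. (2) is increasing and is a strict sup-norm contraction on bounded sets. The bounded solution is therefore unique. It lies above every bounded positive *subsolution*, meaning a function that satisfies Eq. (3) with $\le$.

Put $W=(e^u-1)^{-1}$, $\mathcal A=B+W$ and $\sigma=T\partial_\mu u$. Then

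$$\mathcal A\sigma=1,\qquad \mathcal A1=W,\qquad n=\partial_\mu P=\frac1{2\pi}\int\sigma\,dk .\tag{4}$$

The operator $\mathcal A^{-1}$ preserves positivity. One more derivative shows that $\partial_\mu^2P>0$. The free energy, entropy and specific heat per particle are $f=\mu-P$, $S=-\partial_Tf$ and $C=-T\partial_T^2f$, all at fixed density. The label IBG denotes the ideal Bose gas at the same density and temperature.

We use the following standard facts about the ground state [1,15]. For $\mu>0$ the hole energy solves

$$\phi_0=(\mu-k^2+K\phi_0)_+ ,\qquad P=\frac1{2\pi}\int\phi_0\,dk .\tag{5}$$

It is supported on an interval $I=[-Q,Q]$, whose endpoints are the only zeros of $\epsilon_0=k^2-\mu-K\phi_0$, and these zeros are simple. If $\sigma_0$ is supported on $I$ and solves $B\sigma_0=1$ there, then $2\pi n=\int\sigma_0$. The sound velocity $v$ satisfies

$$v=\frac{\epsilon_0'(Q)}{\sigma_0(Q)}=\frac{2n}{n'(Q)},\qquad \frac{\partial\mu_0}{\partial n}=\frac{v^2}{2n},\tag{6}$$

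where $\mu_0$ is the ground-state chemical potential. The maximum of the hole branch is $\Delta=\phi_0(0)$ at $\mu=\mu_0$.

Throughout, $\|\cdot\|$ is the sup norm. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide constants that do not depend on $\gamma$ or $T$.

## 3 Specific Heat

We first describe five regimes, with estimates that overlap. The proofs are in Appendices A–E. We write $p_0=\zeta(3/2)/(2\sqrt\pi)$.

**Proposition 1 (ideal Bose gas).** *For all $T>0$,*

$$T\partial_TC_{\rm IBG}\gtrsim\min(T^{1/2},T^{-1/2}),\qquad -\mu_{\rm IBG}\gtrsim\min(T^2,T).$$

*At small $T$, $f_{\rm IBG}=-p_0T^{3/2}+T^2/4+\dots$ is a convergent series in $\sqrt T$.*

**Proposition 2 (nearly ideal gas).** *There is a constant $X$ such that, for $\gamma\le1$ and $T\ge X\sqrt\gamma$,*

$$|\mu-\mu_{\rm IBG}|\lesssim\gamma,\qquad |C-C_{\rm IBG}|+|T\partial_T(C-C_{\rm IBG})|\lesssim\gamma/T .$$

The crossover at $T\asymp\sqrt\gamma$ is governed by

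$$\mathcal F(t)=\min\left\{\int_0^\infty\left(t^2y\,\Phi'^2+y^2\Phi^2\right)dy\;:\;\int_0^\infty\Phi^2dy=\int_0^\infty y\,\Phi^2dy=1\right\}\tag{7}$$

and by the two derived functions

$$\mathcal M=\mathcal F-\tfrac34t\mathcal F',\qquad \mathcal C=\tfrac12t-t\mathcal F'' .$$

**Proposition 3 (crossover).** *Let $T=t\sqrt\gamma$ and $\gamma\to0$. Locally uniformly in $t>0$, together with all $t$-derivatives,*

$$\frac{f+p_0T^{3/2}}{\gamma}\to\mathcal F,\qquad \frac{\mu}{2\gamma}\to\mathcal M,\qquad \frac{C-C_{\rm IBG}}{\sqrt\gamma}\to\mathcal C .$$

*The limits are analytic and satisfy*

$$1<\mathcal F-\frac{t^2}4\le2,\qquad \mathcal M\le2-\frac{t^2}8,\qquad \sup\mathcal M>1,\qquad \mathcal M\le\mathcal F\le1+t\ \ (t\le2).\tag{8}$$

The oscillator description is known [12,13]. What is needed here is its validity for the quantum gas with all derivatives.

**Proposition 4 (quasicondensate).**

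*(a) As $\gamma\to0$, $\mu_0/(2\gamma)\to1$ and $\Delta/\sqrt\gamma\to8/3$.*

*(b) For each $\varepsilon\in(0,1]$ there is $\delta>0$ such that $\mu\le2\gamma(1+\varepsilon)$ for $T\le\delta\sqrt\gamma$ and all small $\gamma$.*

*(c) For small $\gamma$ and $T\le3\sqrt\gamma$, $C\lesssim\gamma^{1/4}\ln^2(1/\gamma)$.*

**Proposition 5 (intermediate and strong repulsion).**

*(a) As $T\to\infty$, uniformly in $0\le\gamma\le\infty$, we have $\mu\to-\infty$, $C\to\frac12$ and $f-f_{\rm IBG}=O(\sqrt T)$.*

*(b) The functions $\mu$ and $C$ are jointly continuous in $T\ge0$ and $1/\gamma\ge0$, with $C=0$ at $T=0$. The energies $\Delta$ and $\mu_0$ are positive and continuous in $1/\gamma\geq0$.*

*(c) For each $0<\gamma\le\infty$, as $T\to0$, we have $S=O(T)$ and*

$$\mu=\mu_0+\frac{\pi T^2}{6v^2}\frac{\partial v}{\partial n}+O(T^3),\qquad\text{with}\quad\frac{\partial v}{\partial n}>0 .$$

These estimates settle the question of the peak at both ends of the crossover.

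**Theorem 1.**

*(a) For every $\delta>0$ there are $\gamma_\delta>0$ and $M_\delta$ such that, for $\gamma<\gamma_\delta$,*

$$\partial_TC>0\quad\text{and}\quad\left|\frac{\partial_TC}{\partial_TC_{\rm IBG}}-1\right|\le M_\delta\gamma^{1/4}\qquad\text{for all }T\ge\delta\Delta .$$

*(b) For all small $\gamma$, $C<\frac12=\lim_{T\to\infty}C$ at every temperature, so $C$ has no global maximum. Moreover $C\lesssim\gamma^{1/4}\ln^2(1/\gamma)$ for $T\le\Delta$.*

*(c) For all large $\gamma$, including $\gamma=\infty$, $C$ has a global maximum larger than $\frac12$, located at $T\asymp\Delta$.*

*Proof.* (a) By Proposition 4(a), the range $\delta\Delta\le T\le X\sqrt\gamma$ lies in a fixed compact interval of $t>0$. There Proposition 3 gives $T\partial_T(C-C_{\rm IBG})=O(\gamma^{1/2})$, while Proposition 1 gives $T\partial_TC_{\rm IBG}\gtrsim\gamma^{1/4}$. For $T\ge X\sqrt\gamma$, Propositions 1 and 2 bound the relative error by a constant times $\gamma\max(T^{-3/2},T^{-1/2})\lesssim\gamma^{1/4}$.

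(b) For $T\le\Delta$ use Proposition 4(a,c). For $T\ge\Delta$, part (a) and Proposition 5(a) show that $C$ increases strictly to $\frac12$.

(c) At $\gamma=\infty$ the thermodynamics is that of free fermions, whose virial expansion is $C=\frac12+\frac18\sqrt{2\pi/T}+O(1/T)$. Hence $C>\frac12$ at some temperature. By Proposition 5(b) this persists, with a uniform margin, for large $\gamma$. Since $C$ tends uniformly to $0$ and to $\frac12$ at the two ends of the temperature axis, its maximum lies in a fixed compact interval. In this range of couplings $\Delta\asymp1$. ∎

Part (a) excludes a peak at $T\sim\Delta$ for weak repulsion. The reason is visible in Proposition 3. The interaction changes $C$ by an amount of order $\gamma^{1/2}$, on top of a rising background of order $\gamma^{1/4}$.

## 4 Hole Anomaly

Equation (1) becomes true at every coupling once this background is removed. The chemical potential removes it automatically, because the term $-p_0T^{3/2}$ in the free energy per unit length does not depend on the density.

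**Theorem 2.** *There are constants $0<a<b<\infty$ such that the following holds for every $0<\gamma\le\infty$.*

*(a) The chemical potential has a global maximum in $T$. Every maximizer $T_\mu$ satisfies*

$$a\Delta\le T_\mu\le b\Delta,\qquad \mu(T_\mu)\ge(1+a)\mu_0 .$$

*(b) The excess specific heat $C-C_{\rm IBG}$ has a local maximum at a temperature $T_C$, not exceeded at any higher temperature, such that*

$$a\Delta\le T_C\le b\Delta,\qquad a\frac{\Delta}{E_F}\le(C-C_{\rm IBG})(T_C)\le b\frac{\Delta}{E_F}.$$

*(c) The function $\mathcal M$ has finitely many maximizers $t_*$, all smaller than $2\sqrt2$. As $\gamma\to0$, $\mu(T_\mu)/\mu_0\to\max\mathcal M$, and every limit point of $T_\mu/\Delta$ is one of the numbers $3t_*/8$.*

In each part we first treat $\gamma<\gamma_1$ for a small constant $\gamma_1$, and then the compact range $0\le1/\gamma\le1/\gamma_1$.

### 4.1 Chemical Potential

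By Eq. (8), $\mathcal M$ attains a maximum $1+3\varepsilon$ with $0<\varepsilon<1$, and its maximizers form a compact subset of $(0,2\sqrt2)$. By analyticity this set is finite.

For small $\gamma$, Proposition 3 gives a temperature at which $\mu>2\gamma(1+2\varepsilon)$. By Proposition 4(b), $\mu\le2\gamma(1+\varepsilon)$ for $T\le\delta\sqrt\gamma$. By Propositions 1 and 2, $\mu<0$ for $T\ge X'\sqrt\gamma$, if $X'$ is a large constant and $\gamma$ is small. All maximizers therefore have $\delta\le t\le X'$, where the convergence to $\mathcal M$ is uniform. With Proposition 4(a), this proves (c), and it proves (a) for small $\gamma$.

For each $\gamma\ge\gamma_1$, Proposition 5(c) gives $\sup_T\mu>\mu_0$. By Proposition 5(a,b) the supremum is attained below a fixed temperature and is continuous in $1/\gamma$. The gain $\max_T\mu-\mu_0$ thus has a positive lower bound on the compact range. Uniform continuity at $T=0$ then keeps all maximizers away from zero. Since $\Delta\asymp\mu_0\asymp1$ in this range, (a) follows. ∎

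### 4.2 Excess Specific Heat

Let $G=\mathcal F-t^2/4$, so that $\mathcal C=-tG''$. By Eq. (8), $G$ is bounded, $G(0^+)=1$ and $G>1$. Such a function cannot be convex on $(0,\infty)$, so $\mathcal C(t_1)>0$ for some $t_1$.

There is also $t_0<t_1$ with $\mathcal C(t_0)<\mathcal C(t_1)$. Otherwise $-G''\ge\mathcal C(t_1)/t$ on $(0,t_1]$. This would give $G'\to+\infty$ as $t\to0$, contradicting $G\le1+t$.

Choose $X'>\max(X,t_1)$ so large that Proposition 2 gives $|C-C_{\rm IBG}|<\frac12\mathcal C(t_1)\sqrt\gamma$ for $T\ge X'\sqrt\gamma$. By Proposition 3, for small $\gamma$ the maximum of $C-C_{\rm IBG}$ over $t\ge t_0$ is attained inside $(t_0,X')$. Its value is $\asymp\sqrt\gamma\asymp\Delta/E_F$.

Now let $\gamma\ge\gamma_1$. If $C\le C_{\rm IBG}$ at all temperatures, then $f-f_{\rm IBG}$ is convex in $T$. Its slope $S_{\rm IBG}-S$ is positive at small $T$, because $S_{\rm IBG}\asymp\sqrt T$ and $S=O(T)$. It would then grow at least linearly, contradicting Proposition 5(a).

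The excess is therefore positive somewhere. It is jointly continuous and tends to zero uniformly as $T\to0$ and as $T\to\infty$. As in Section 4.1, compactness shows that its global maximum has position and height $\asymp1$. This proves (b). ∎

## 5 Stability Method

Propositions 2 and 3 rest on one estimate, which turns an approximate solution into an exact one at *complex* temperature. Cauchy's formula then controls the derivatives.

**Lemma.** *Let $\alpha,\beta\in\mathbb C$ with ${\rm Re}\,\beta>0$. Let $\mathcal E(k)$ be continuous, with $|\arg\mathcal E|\le\pi/4$ and ${\rm Re}\,\mathcal E\ge\rho$ for some $\rho\in(0,1]$. Define*

$$\omega=e^{{\rm Re}\,\mathcal E}-1,\qquad J=\int\frac{dk}{\omega},\qquad r=\alpha-\beta k^2+\mathcal E-B\ell(\mathcal E).$$

*If $J<\infty$ and $\|r\|\le\rho/12$, then Eq. (2) with $\beta\mu=\alpha$ has a bounded solution satisfying*

$$\int|u-\ell(\mathcal E)|\,dk\le2J\|r\| .$$

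*This solution depends holomorphically on holomorphic data, and for real data it is the Yang–Yang solution.*

*Proof.* Set $u=\ell(\mathcal E)+d(\psi)$, where $d(\psi)=\ln[1+e^{-\mathcal E}(e^\psi-1)]$. Substitution shows that $u$ solves Eq. (2) if

$$\psi=r+Kd(\psi).\tag{9}$$

We have $1/d'(\psi)=e^{\mathcal E}+(e^{\mathcal E}-1)(e^{-\psi}-1)$, and the sector condition gives $|e^{\mathcal E}-1|\le\sqrt2\,\omega$. For $|\psi|\le\frac14$ it follows that

$$|d'|\le(1+\omega/2)^{-1}\le(1+\rho/2)^{-1}.$$

Equation (9) is thus a contraction of the ball $\|\psi\|\le\frac14$. The iteration converges uniformly, which gives holomorphy. Real data give a real bounded solution, which is unique.

The function $F=|d(\psi)|$ is bounded and integrable, and $(1+\omega/2)F\le\|r\|+KF$. Multiply by $F$, integrate, and use $K\le1$ on $L^2$. This yields $\int\omega F^2\le2\|r\|\int F$. Cauchy–Schwarz gives $(\int F)^2\le J\int\omega F^2$, and the claim follows. ∎

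## 6 Conclusions

The hole energy sets an anomaly temperature over the whole interaction crossover, with constants that do not degenerate in either limit. The universal signatures are the maximum of the chemical potential and the peak of the excess specific heat. The peak of $C$ itself is not universal, so at weak repulsion thermometry based on the anomaly should use one of the other two.

Several questions remain open. We have not computed $a$, $b$ or the coupling at which the peak of $C$ first appears, so we do not contradict the numerical values quoted in Ref. [6] for $\gamma\ge0.1$. We have not proved that the maxima are unique. For $T<\delta\Delta$ we bound $C$ by a quantity that vanishes with $\gamma$, but we do not prove that it is monotone there. The dynamic structure factor studied in Ref. [4] is not addressed.

## Appendix A: Ideal Bose gas

Let $g_\nu(z)=\sum_{j\ge1}z^j/j^\nu$. Then $\beta P_{\rm IBG}=g_{3/2}/(2\sqrt{\pi\beta})$, and the density condition is $g_{1/2}=2\sqrt{\pi/T}$.

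Near $z=1$, $g_{3/2}(e^{-s})=\zeta(3/2)-2\sqrt{\pi s}+\dots$ is a convergent series in $\sqrt s$. Inverting the density condition gives $\mu_{\rm IBG}=-T^2/4+\dots$ and the series for $f_{\rm IBG}$. At large $T$ we have $z\asymp T^{-1/2}$. This proves the bound on $\mu_{\rm IBG}$, and the bound on $T\partial_TC_{\rm IBG}$ at small $T$.

The monotonicity of $C_{\rm IBG}$ is familiar, but we need a quantitative form. From $C_{\rm IBG}=\frac34g_{3/2}/g_{1/2}-\frac14g_{1/2}/g_{-1/2}$ we get

$$T\partial_TC_{\rm IBG}=\frac{g_{1/2}}{8g_{-1/2}}\,(3R_1-R_2-2),\qquad R_1=\frac{g_{3/2}\,g_{-1/2}}{g_{1/2}^2},\quad R_2=\frac{g_{1/2}\,g_{-3/2}}{g_{-1/2}^2}.$$

Let $N(p)=(e^{p^2}/z-1)^{-1}$. Let $\langle\cdot\rangle$ be the average with weight proportional to $N\,dp$, and put $\bar N=\langle N\rangle$. Then

$$\frac{g_{3/2}}{g_{1/2}}=\Big\langle\frac{\ln(1+N)}{N}\Big\rangle,\qquad \frac{g_{-1/2}}{g_{1/2}}=1+\bar N,\qquad \frac{g_{-3/2}}{g_{1/2}}=1+3\bar N+2\langle N^2\rangle .$$

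For $j\ge2$ we have $\sum_{i<j}i^{-1/2}\le2\sqrt{j-1}-1\le2(j-1)/\sqrt j$. Comparing coefficients of $z^j$ gives $N(0)g_{1/2}\le2(g_{-1/2}-g_{1/2})$, that is $N(0)\le2\bar N$. Hence $\langle N^2\rangle\le2\bar N^2$.

With $y=\bar N/(1+\bar N)$ this gives $R_2\le1+y+2y^2$. Jensen's inequality for the convex function $\ln(1+N)/N$ gives

$$R_1\ge-\frac{\ln(1-y)}{y}\ge1+\frac y2+\frac{y^2}3+\frac{y^3}4 .$$

Therefore $3R_1-R_2-2\ge y(\frac12-y+\frac34y^2)\ge y/6>0$. At large $T$, $y\asymp T^{-1/2}$ and $g_{1/2}/g_{-1/2}\to1$. Proposition 1 follows. ∎

## Appendix B: Nearly ideal gas

Since $0\le B\le c|D|$, Fourier transformation gives $\|Be^{-j\beta k^2}\|\lesssim c\sqrt{j|\beta|}$ for $|\arg\beta|\le\pi/4$. Summing the series for $\ell$, we obtain for ${\rm Re}\,\alpha<0$

$$\|B\ell(\beta k^2-\alpha)\|\lesssim c\,|\beta|^{1/2}g_{1/2}(e^{{\rm Re}\,\alpha}).\tag{B1}$$

Fix $T_0\ge X\sqrt\gamma$ with $X\ge1$. Put $\alpha_0=\mu_{\rm IBG}(T_0)/T_0$ and $\rho=\min(1,|\alpha_0|)\asymp\min(1,T_0)$. Work on the polydisc

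$$|\alpha-\alpha_0|<\rho/4,\qquad |\beta T_0-1|<1/4,$$

where $g_{1/2}(e^{{\rm Re}\,\alpha})\asymp T_0^{-1/2}$, and take $\mathcal E=\beta k^2-\alpha$.

Then ${\rm Re}\,\mathcal E\ge3\rho/4$ and $J\lesssim1$, and Eq. (B1) gives $\|r\|\lesssim\gamma/T_0$. Since $\gamma/(T_0\rho)\lesssim1/X$, the Lemma applies for large $X$. Thus $\Omega=\beta P$ is holomorphic on the polydisc, and $|\Omega-\Omega_{\rm IBG}|\lesssim\gamma/T_0$.

We now impose the density condition $\partial_\alpha\Omega=1$. The function $\partial_\alpha\Omega_{\rm IBG}$ is bounded on the polydisc and equals $1$ at its center. Its derivative there with respect to $\alpha/\rho$ is $\rho\,g_{-1/2}/g_{1/2}\asymp1$. On the polydisc of half the size, Cauchy's estimate gives

$$|\partial_\alpha\Omega-\partial_\alpha\Omega_{\rm IBG}|\lesssim\gamma/(T_0\rho)\lesssim1/X .$$

For large $X$, Rouché's theorem therefore provides an absolute $\theta>0$ with the following property. For $|\beta T_0-1|<\theta$, each of the two density conditions has a unique nearby root, holomorphic in $\beta$, and $|\alpha-\alpha_{\rm IBG}|\lesssim\gamma/T_0$. For real $\beta$ these roots are real, so they are the physical ones.

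Since $\beta f=\alpha-\Omega$, both $|\mu-\mu_{\rm IBG}|$ and $|f-f_{\rm IBG}|$ are $\lesssim\gamma$ on a complex disc around $T_0$ of radius $\asymp T_0$. Cauchy's estimates for two and three derivatives prove Proposition 2. ∎

## Appendix C: Crossover

We solve the classical limit of the Yang–Yang equation [16] explicitly and use the solution as input for the Lemma. The construction is related to two known ideas: the Fourier equivalence of quartic oscillators [17], and the solution of high-temperature log gases through a linear differential equation [18].

### C.1 Exact classical solution

For real $x$, let $e=e(x)$ and $\Phi>0$ be the ground-state energy and wavefunction of

$$-\partial_y\,y\,\partial_y+y^2-xy\quad\text{on }L^2(0,\infty),\qquad \Phi(0)=1 .$$

With $y=|\mathbf r|^2$, this is the radial part of the planar oscillator $-\frac14\nabla^2+|\mathbf r|^4-x|\mathbf r|^2$. Hence $e$ is analytic and $e''<0$. The function $\Phi$ is smooth, and it decays with all its derivatives faster than any exponential, locally uniformly in $x$. The equation at $y=0$ gives $\Phi'(0)=-e$.

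Define the entire function $\Psi(z)=\int_0^\infty e^{izy}\Phi(y)\,dy$. Integration by parts gives

$$\Psi''+i(z^2-x)\Psi'+(iz+e)\Psi=0,\tag{C1}$$

$$\Psi=\frac iz\Big(1-\frac{ie}z+O(z^{-2})\Big),\qquad {\rm Im}\,z\ge0 .\tag{C2}$$

The expansion can be differentiated and is locally uniform in $x$.

By Eq. (C1), the quantity ${\rm Im}(\bar\Psi\Psi')+\frac12(z^2-x)|\Psi|^2$ is constant on the real axis. By Eq. (C2) it equals $\frac12$. So $\Psi$ has no real zeros, and

$$w(z):=|\Psi(z)|^{-2}=z^2-x+2\,{\rm Im}\,\frac{\Psi'(z)}{\Psi(z)},\qquad z\in\mathbb R .\tag{C3}$$

Nor does $\Psi$ vanish in the upper half-plane. Zeros can enter neither through the real axis nor from infinity, so their number does not depend on $x$, and we may take $x=0$. There $(y\Phi')'=(y^2-e)\Phi$ changes sign once, from negative to positive, while $y\Phi'$ vanishes at both ends. Hence $\Phi'<0$ and $\int|\Phi'|=1$. It follows that $-iz\Psi=1+\int_0^\infty e^{izy}\Phi'\,dy\ne0$ for ${\rm Im}\,z>0$.

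Thus $\ln\Psi$ is holomorphic in the closed upper half-plane, with bounded derivatives. In particular $w\asymp1+z^2$, and $w-z^2$ is bounded together with its first two derivatives. Finally, $\ln[(1-iz)\Psi]=i(1-e)/z+O(z^{-2})$. Closing the contour in the upper half-plane and taking the real part gives

$$\frac1{2\pi}\int\ln\frac{z^2+1}{w(z)}\,dz=1-e(x).\tag{C4}$$

### C.2 Passage to the quantum gas

Fix real $\nu_0$ and $t_0>0$, on which the constants in this subsection may depend. Put

$$T_0=t_0\sqrt\gamma,\qquad \mu_*=\nu_0\gamma,\qquad \lambda=(\gamma T_0)^{1/3}\asymp\sqrt\gamma,\qquad x=\mu_*/\lambda^2=\nu_0t_0^{-2/3}.$$

Let $E(k)=\lambda^2w(k/\lambda)$. For complex parameters with $|\beta T_0-1|\le\theta$ and $|\mu-\mu_*|\le\theta\gamma$, where $\theta$ is small, take $\mathcal E=\beta E$. Then ${\rm Re}\,\mathcal E\gtrsim\sqrt\gamma$ and $J\lesssim T_0/\lambda\lesssim1$.

To estimate the residual, write

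$$\ell(\beta E)=-\ln\beta-\ln E+j(\beta E),\qquad j(s)=\ln\frac{s}{1-e^{-s}} .$$

The constant is annihilated by $B$. The operator $K$ is harmonic extension to height $c=\gamma$. With $z=k/\lambda$, Taylor's formula and Eq. (C3) give

$$B(-\ln E)=2\,{\rm Re}\left[\ln\Psi(z)-\ln\Psi(z+i\gamma/\lambda)\right]=\frac{E-k^2+\mu_*}{T_0}+O(\gamma).$$

For $|\arg s|\le\pi/4$ we have $|j'|\lesssim(1+|s|)^{-1}$ and $|j''|\lesssim(1+|s|)^{-2}$. So $Y(k)=j(\beta E(k))$ obeys $|Y'|\lesssim(\sqrt{T_0}+|k|)^{-1}$ and $|Y''|\lesssim1/T_0$. Its second differences at step $q$ are then $\lesssim\min\{q^2/T_0,\ \ln(2+q/\sqrt{T_0})\}$, and

$$|BY(k)|\le\frac\gamma\pi\int_0^\infty\frac{|Y(k+q)+Y(k-q)-2Y(k)|}{q^2}\,dq\lesssim\frac{\gamma}{\sqrt{T_0}}\lesssim\gamma^{3/4}.$$

Collecting terms,

$$r=\beta(\mu-\mu_*)+(\beta-T_0^{-1})(E-k^2+\mu_*)+O(\gamma^{3/4}).$$

Since $\|E-k^2\|\lesssim\gamma$, we get $\|r\|\lesssim\theta\gamma^{1/2}+\gamma^{3/4}$. The Lemma applies when $\theta$ and $\gamma$ are small.

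To integrate $\ell(\beta E)$, compare $E$ with $E_1=k^2+\lambda^2$. Appendix A gives

$$\frac1{2\pi}\int\ell(\beta E_1)\,dk=p_0\beta^{-1/2}-\lambda+O(\gamma^{3/4}).$$

Replacing $E_1$ by $E$ changes the logarithmic term by $\lambda(1-e(x))$, according to Eq. (C4). It changes the $j$ term by $O(|\beta|\gamma\sqrt{T_0})=O(\gamma^{3/4})$. Therefore

$$\beta P=p_0\beta^{-1/2}-\lambda e(x)+O(\theta\gamma^{1/2}+\gamma^{3/4}).\tag{C5}$$

Write $\mu=\nu\gamma$ and $T=t\sqrt\gamma$. With $\theta$ fixed, Eq. (C5) shows that $\gamma^{-1}(P-p_0T^{3/2})$ is holomorphic and uniformly bounded on a fixed complex neighborhood of $(\nu_0,t_0)$. With $\theta=0$, it gives the limit at every real point. By Vitali's theorem,

$$\gamma^{-1}\left(P-p_0T^{3/2}\right)\to\Pi(\nu,t):=-t^{4/3}e(\nu t^{-2/3})\tag{C6}$$

locally uniformly, with all derivatives.

### C.3 Scaling functions

Rescaling $y$ shows that $-\Pi$ is the ground-state energy of $-t^2\partial_yy\partial_y+y^2-\nu y$. Trial states with mean $\langle y\rangle$ on either side of $1$ show that $\nu-\Pi\to-\infty$ as $\nu\to\pm\infty$. As $\partial_\nu^2\Pi>0$, this function has a unique nondegenerate maximum. At the maximum $\partial_\nu\Pi=\langle y\rangle=1$, so its value is the constrained minimum $\mathcal F(t)$ of Eq. (7).

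The density condition of the gas converges to the same equation $\partial_\nu\Pi=1$. The implicit function theorem then gives analyticity of the limits and convergence of $f$ and $\mu/\gamma$ with all derivatives. The homogeneity relation $2\nu\partial_\nu\Pi+3t\partial_t\Pi=4\Pi$ gives $\nu/2=\mathcal M$. Subtracting the series for $f_{\rm IBG}$ gives $\mathcal C$.

It remains to prove Eq. (8). For admissible $\Phi$, the inequality $\int y(\Phi'+\Phi/2)^2\ge0$ gives $\int y\Phi'^2\ge\frac14$. Also $\int y^2\Phi^2>1$. Hence $\mathcal F>1+t^2/4$. Moreover $\mathcal F'=2t\int y\Phi'^2\ge t/2$ at the minimizer.

The trial function $\Phi^2\propto y^{p-1}e^{-py}$ with $p\ge1$ gives

$$\mathcal F\le1+\frac1p+\frac{pt^2}4 .$$

The choices $p=1$ and $p=2/t$ yield the two upper bounds on $\mathcal F$. The upper bounds on $\mathcal M$ follow from $\mathcal M\le\mathcal F-3t^2/8$.

Finally, $\mathcal M=x/(2|e'(x)|)$ at $t=|e'(x)|^{-3/2}$, where $e'<0$. The number $e(x)+x^2/4$ is the ground-state energy of $-\partial_yy\partial_y+(y-x/2)^2$. For large $x$, impose a Neumann cut at $y=x/4$. On the left the potential is at least $x^2/16$. On the right the operator dominates the harmonic oscillator $-\frac x4\partial_y^2+(y-x/2)^2$, whose lowest Neumann eigenvalue is $\gtrsim\sqrt x$.

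So $e(x)+x^2/4\to\infty$, and its derivative $x/2-|e'(x)|$ is positive for some $x$. At that point $\mathcal M>1$. This proves Proposition 3. ∎

## Appendix D: Quasicondensate

### D.1 Ground state

The limits in Proposition 4(a) are the known mean-field and dark-soliton values [1,19]. We derive them together with a pointwise bound that is needed below.

Equation (5) obeys a comparison principle for continuous compactly supported functions. Indeed, at a positive maximum of the difference between a subsolution and a supersolution, $K$ strictly decreases its positive part, which is a contradiction.

Let $b_q=\frac13(q^2-k^2)_+^{3/2}$. It is the boundary real part of $\frac i3[(z^2-q^2)^{3/2}-z^3+\frac32q^2z]$, so

$$|D|b_q=\frac{q^2}2-k^2+|k|(k^2-q^2)_+^{1/2}.$$

This function is Hölder continuous with exponent $\frac12$ and constant $O(q^{3/2})$. Since $B=\int_0^ce^{-s|D|}|D|\,ds$, we get $\|Bb_q/c-|D|b_q\|\lesssim\sqrt{cq^3}$.

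For $\mu\asymp\gamma$ the comparison principle gives

$$b_{q_-}\le\gamma\phi_0\le b_{q_+},\qquad q_\pm^2=2\mu\pm O(\gamma^{5/4}).\tag{D1}$$

Thus $P=\frac{\mu^2}{4\gamma}(1+o(1))$, and convexity gives $n=\frac{\mu}{2\gamma}(1+o(1))$. At $n=1$ we find $\mu_0\simeq2\gamma$ and $\Delta\simeq(4\gamma)^{3/2}/(3\gamma)=\frac83\sqrt\gamma$. This proves (a).

### D.2 Chemical potential

Since the density increases with $\mu$, it suffices to show that $n>1$ at $\mu=2\gamma(1+\varepsilon)$. Let $\phi_0$ solve Eq. (5) at $\mu'=2\gamma(1+2\varepsilon/3)$, and put

$$u_1=\ell(\beta(k^2+\gamma)),\qquad \underline u=\beta\phi_0+u_1 .$$

By Eq. (B1) and $g_{1/2}(e^{-s})\le\sqrt{\pi/s}$, we have $T\|Bu_1\|\lesssim T\sqrt\gamma\le\delta\gamma$. For small $\delta$ this is below $\mu-\mu'$.

Then $\underline u$ is a subsolution of Eq. (3). Where $\phi_0>0$, use $B\phi_0=\mu'-k^2$ and $\ell>0$. Where $\phi_0=0$, use $B\phi_0\le0$ and $\ell(\underline u)=\beta(k^2+\gamma)$. Consequently $u\ge\underline u$, and

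$$W\le e^{-\beta\phi_0}\left(e^{\beta(k^2+\gamma)}-1\right).$$

Let $q^2=4\gamma(1+\varepsilon/3)$. On $|k|\le q$ we have $k^2+\gamma\le7\gamma$. Equation (D1) gives $\phi_0\ge\kappa\sqrt\gamma$ there, for some $\kappa=\kappa(\varepsilon)>0$ and small $\gamma$. With $t=T/\sqrt\gamma\le\delta$,

$$W_q:=\sup_{|k|\le q}W\le7\sqrt\gamma\;t^{-1}e^{-\kappa/(2t)} .$$

Decreasing $\delta$, we obtain $qW_q\le\varepsilon\gamma/4$.

The function $\chi=(q^2-k^2)_+^{1/2}$ has $|D|\chi=1$ on its support, and $\int\chi=\pi q^2/2$. Hence $\langle\chi,\mathcal A\chi\rangle\le(\gamma+qW_q)\int\chi$. Equation (4) and Cauchy–Schwarz for the positive form $\mathcal A$ give $(\int\chi)^2\le2\pi n\langle\chi,\mathcal A\chi\rangle$. Therefore

$$n\ge\frac{q^2}{4(\gamma+qW_q)}\ge\frac{1+\varepsilon/3}{1+\varepsilon/4}>1 .$$

This proves (b).

### D.3 Specific heat

Let $T\le3\sqrt\gamma$ and $n=1$. Part (b) and Proposition 3 give $\mu\lesssim\gamma$. Since $f$ decreases and $S$ increases with $T$, Proposition 3 at $t=3$ gives $P\lesssim1$ and $S\lesssim\gamma^{1/4}$.

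Put $\phi=Tu$ and differentiate Eq. (3) at fixed $\mu$:

$$\mathcal A\phi_T=h:=\ell(u)+uW,\qquad \mathcal A\phi_{TT}=\beta W(1+W)(\phi_T-u)^2 .$$

We pair these equations with $\sigma$ and use $C=T(P_{TT}-P_{\mu T}^2/P_{\mu\mu})\le TP_{TT}$. This gives

$$S=\frac1{2\pi}\int\sigma h\,dk,\qquad C\le\frac1{2\pi}\int\sigma e^{-u}\left(\ell(u)-u+K\phi_T\right)^2dk .\tag{D2}$$

Let $U=8\ln(1/\gamma)$. Since $\int\sigma=2\pi$, we have $(1+W)\sigma=1+K\sigma\le3/\gamma$. Also

$$e^{-u}\le h\le(1+u)W\le(1+U)W+\gamma .$$

Applying $\mathcal A^{-1}$ and Eq. (4) gives $0\le\phi_T\le U+4$. We now split the second integral in Eq. (D2) into three regions.

- Where $u\le U$ and $\ell(u)\le U$, the contribution is $\lesssim U^2S$.
- Where $u>U$, it is $\lesssim U^2e^{-U}\lesssim\gamma$.
- Where $\ell(u)>U$, the bound $\sigma\le3\gamma^{-1}e^{-\ell(u)}$ makes the integrand $\lesssim\gamma^3e^{-\ell(u)/4}$. Equation (3) gives $\ell(u)\ge\beta(k^2-\mu-2P/\gamma)$, so $\int e^{-\ell(u)/4}dk\lesssim\gamma^{-1/2}$. The contribution is $\lesssim\gamma$.

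Hence $C\lesssim U^2S+\gamma\lesssim\gamma^{1/4}\ln^2(1/\gamma)$, which proves (c). ∎

## Appendix E: Intermediate and strong repulsion

### E.1 High temperature

Let $z=e^{\beta\mu}$, with $|z|\le1/10$ and $|\arg\beta|\le\pi/4$. For every $0\le c\le\infty$, with $K=1$ at $c=0$, Eq. (2) is a contraction of the ball $\|u\|\le2|z|$. Its solution satisfies $|u-ze^{-\beta k^2}|\lesssim|z|^2e^{-k^2{\rm Re}\,\beta}$.

Thus $\beta P=(z+O(z^2))/(2\sqrt{\pi\beta})$ is holomorphic, with a remainder uniform in $c$. For small $|\beta|$ the density condition gives

$$z=2\sqrt{\pi\beta}\,\big(1+O(|\beta|^{1/2})\big),\qquad \beta f=\ln\big(2\sqrt{\pi\beta}\big)-1+O(|\beta|^{1/2}).$$

Cauchy's estimates prove Proposition 5(a).

### E.2 Continuity and low temperature

The low-temperature expansion of the Yang–Yang solution was established by Kozlowski [9]. We give a short argument that also controls its dependence on $\mu$ and $1/c$.

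Put $V=K\phi$ and $\epsilon=k^2-\mu-V$, where $\phi=Tu$. Equations (2) and (5) both take the form

$$V=K\phi,\qquad \phi=\int(T\xi-\epsilon)_+\,p(\xi)\,d\xi,\qquad p(\xi)=\frac1{4\cosh^2(\xi/2)} .$$

The density $p$ has mean zero and variance $\pi^2/3$. We regard this as an equation for $V$ in the space $C_b^r$ of functions with $r$ bounded continuous derivatives, with $r\ge5$. The kernel of $K$ and its derivatives are sup-norm continuous in $1/c\ge0$.

For $T>0$ the map $V\mapsto K\phi$ is smooth. It is also $C^r$ in $(V,\mu,T)$ up to $T=0$, near any ground state. To see this, insert a smooth cutoff that separates small $|T\xi|$ from the rest.

- For small $|T\xi|$, the function $(T\xi-\epsilon)_+$ is supported on an interval. Its endpoints are simple zeros, so they depend in a $C^r$ way on $(V,\mu,T\xi)$.
- The remaining part is a smooth function of $\epsilon$ and $T$. With all its derivatives, it is exponentially small in $1/T$ and decays exponentially as $\epsilon\to+\infty$.

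The linearization is $1-K(1+W)^{-1}$ for $T>0$, and $1-K\mathbf 1_I$ for $T=0$. In both cases the subtracted operator has norm less than one on bounded functions and maps them into $C_b^r$. The linearization is therefore invertible.

By the implicit function theorem, $V$ and $P$ are $C^r$ in $(\mu,T)$, with derivatives continuous in $1/c$. Since $\partial_\mu^2P>0$, also at $T=0$ by Eq. (6), this regularity carries over to fixed density. This proves Proposition 5(b).

At $T=0$ the first $T$-derivative vanishes, and the second satisfies

$$\phi_{TT}=\frac{\pi^2}3\,\delta(\epsilon_0)+\mathbf 1_IK\phi_{TT}.$$

Pairing with $1+K\sigma_0$ and using Eq. (6) gives $P_{TT}=\pi/(3v)$. The free energy per unit length therefore has the thermal correction $-\pi T^2/(6v)$, with a remainder $O(T^3)$ that can be differentiated. Its derivatives in $T$ and $n$ give the expansions in Proposition 5(c), in agreement with Ref. [5].

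### E.3 The sound velocity increases with the density

At $c=\infty$ we have $v=2\pi n$. For finite $c$, let $B_I$ be the restriction of $B$ to $L^2(I)$, so that $2\pi n=\langle1,B_I^{-1}1\rangle$. A dot denotes $c\,\partial_c$ at fixed $Q$. Then

$$2\pi\dot n=-\langle\sigma_0,\dot B\sigma_0\rangle\le0,\qquad 2\pi\ddot n=2\langle\dot B\sigma_0,B_I^{-1}\dot B\sigma_0\rangle-\langle\sigma_0,\ddot B\sigma_0\rangle .$$

For any $g$, the number $\langle g,B_I^{-1}g\rangle$ is the supremum of $2\langle g,\chi\rangle-\langle\chi,B\chi\rangle$ over $\chi$ supported in $I$. Dropping the support condition gives

$$2\pi\ddot n\le\big\langle\sigma_0,(2\dot B^2/B-\ddot B)\sigma_0\big\rangle=\big\langle\sigma_0,B^2\,(c\partial_c)^2(B^{-1})\,\sigma_0\big\rangle .$$

With $s=c|D|$, the partial-fraction expansion of $B^{-1}$ is

$$\frac1{1-e^{-s}}=\frac12+\frac1s+\sum_{j\ge1}\frac1{2\pi j}\,{\rm sech}\Big(\ln\frac s{2\pi j}\Big).$$

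The operator $1-(s\partial_s)^2$ annihilates $1/s$ and maps ${\rm sech}$ to $2\,{\rm sech}^3$. Hence $(c\partial_c)^2B^{-1}\le B^{-1}-\frac12$. Since $\langle\sigma_0,B\sigma_0\rangle=2\pi n$, we conclude that $\ddot n<n$.

The density is homogeneous of degree one in $(Q,c)$. Therefore

$$Qn'=n-\dot n\ge n,\qquad Q^2n''=\ddot n-\dot n<Qn' .$$

It follows that $n'>0$ and $nn''<n'^2$. By Eq. (6), $v=2n/n'$ has a positive derivative in $Q$, and hence in $n$. This completes the proof of Proposition 5. ∎
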